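\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Invariant jet differentials via B\'ezout's theorem]{Invariant jet differentials on projective hypersurfaces via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface of large degree. A theorem of Diverio says that $X$ carries nonzero invariant jet differentials of order $n$ which vanish on an ample divisor. We give a short proof, based on two applications of B\'ezout's theorem and the usual numerical criterion for bigness. It needs no jet tower, no Chern or Segre classes of vector bundles and no vanishing theorem for jet differentials, and it works as soon as $\deg X\ge n^3(n+1)(2n-1)+2$. The logarithmic version follows, with the same bound, by taking a cyclic cover.
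\end{abstract}

\maketitle

\section{Introduction}

By Brody's theorem, the only obstructions to the Kobayashi hyperbolicity of a compact complex manifold $X$ are its entire curves, that is, the non-constant holomorphic maps $\mathbb C\to X$. Much of the work on Kobayashi's conjecture about hypersurfaces of high degree therefore begins with a search for differential equations satisfied by all entire curves. The method goes back to Bloch and to Green and Griffiths \cite{GG80}. Demailly \cite{Dem97} singled out the bundles $E_{k,m}T^*_X$ of \emph{invariant} jet differentials of order $k$ and weight $m$, and each global section of $E_{k,m}T^*_X$ that vanishes on an ample divisor provides such an equation.

For hypersurfaces of arbitrary dimension, the existence of these sections is the main theorem of Diverio's paper \cite{Div09}. The purpose of this note is to give a simple proof of that theorem. The proof also yields an explicit value for the degree, which \cite{Div09} does not give in general. For $n\ge1$, put
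$$
\delta_n=n^3(n+1)(2n-1)+2.
$$

\begin{theorem}\label{main}
If $X\subset\mathbb P^{n+1}$ is a smooth complex hypersurface of degree $d\ge\delta_n$ and $A$ is an ample line bundle on $X$, then
$$
H^0(X,E_{k,m}T^*_X\otimes A^{-1})\ne0
$$
for every $k\ge n$ and every sufficiently large $m$.
\end{theorem}

The order cannot be lowered, by a separate result of Diverio \cite{Div08} which we neither use nor reprove. The logarithmic existence theorem of \cite{Div09} turns out to be a direct consequence of Theorem \ref{main}.

\begin{theorem}\label{log}
If $D\subset\mathbb P^n$ is a smooth divisor of degree $d\ge\delta_n$ and $A$ is an ample line bundle on $\mathbb P^n$, then
$$
H^0(\mathbb P^n,E_{k,m}T^*_{\mathbb P^n}\langle D\rangle\otimes A^{-1})\ne0
$$
for every $k\ge n$ and every sufficiently large $m$.
\end{theorem}

Diverio applies the algebraic Morse inequalities on the Demailly--Semple tower. He finds the leading term of the relevant intersection number by an induction in the cohomology ring of the tower, which relies on the vanishing theorem of \cite{Div08}. This computation was made effective in \cite{DMR10}. Brotbek \cite{Bro14} recast it with Segre classes, so that the vanishing theorem is no longer needed, and B\'erczi and Kirwan \cite{BK24} reached a polynomial degree bound by replacing the tower with a non-reductive GIT quotient.

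One may also construct non-invariant jet differentials first, since for a fixed order and twist a nonzero one of least weight is invariant (see \cite{Dem11} and \cite[\S1]{GHX26}). Cadorel \cite{Cad24} constructs them by passing to the graded bundle of the Green--Griffiths filtration and applying the Morse inequalities on a weighted projective bundle, with the help of a Whitney formula for weighted Segre classes. Siu \cite[\S3]{Siu15} restricts to $X$ meromorphic jet differentials of $\mathbb P^{n+1}$ with low pole order, proves by means of Koszul complexes that the restriction is injective, and then solves a large linear system.

Our proof comes down to an enumerative question. Given a general germ of curve in $\mathbb C^{n+1}$, how many of its translates lie in $X$ up to order $n$? There are $n+1$ equations in $n+1$ unknowns, and the answer is $d(d-1)^n$. If the germ moves in a pencil and its base point is confined to a hyperplane, the answer is only $O(d^n)$. These are exactly the two intersection numbers that the Morse inequality asks us to compare, on a subvariety of $\mathbb P^{n+1}\times\mathbb P^{n^2}$. The comparison produces a function of unparametrized jets which decays quickly at infinity in $X$, and clearing its denominator gives an invariant jet differential.

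The closest earlier works are \cite{Div09} and \cite{Siu15}. From Diverio we take the plan of using the Morse inequality to play $d^{n+1}$ against $d^n$. From Siu, who traces it to Bloch, we take the idea that the derivatives of the ambient affine coordinates provide many jet differentials with small poles. Using one coordinate as the parameter of a curve is a standard device in the invariant theory of jets \cite[\S6]{Dem97}, \cite{Mer10}. What we add is the choice of the compactification, on which the intersection numbers become B\'ezout numbers.

We have aimed at simplicity and not at the best degree. The bounds of \cite{BK24} and \cite{Cad24} are $O(n^4)$, hence better than ours for large $n$, and we do not recover the smaller degrees that \cite{Div08,Div09} find by computer for $2\le n\le5$.

\section{Notation and preliminaries}

\subsection{Invariant jet differentials}

For a complex manifold $X$, let $J_kX\to X$ be the bundle of $k$-jets of holomorphic germs $f\colon(\mathbb C,0)\to X$. In local coordinates on $X$, the derivatives $f',\dots,f^{(k)}$ at $0$ are coordinates on its fibers.

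\begin{definition}[\cite{Dem97}]
A section of $E_{k,m}T^*_X$ over an open set $U\subset X$ is a holomorphic function $Q$ on $J_kX|_U$, polynomial on the fibers, such that
\begin{equation}\label{inv}
Q(f\circ\varphi)=\varphi'(0)^m\,Q(f)
\end{equation}
for every germ of biholomorphism $\varphi$ of $(\mathbb C,0)$.
\end{definition}

A holomorphic function satisfying (\ref{inv}) is automatically polynomial on the fibers. Indeed, taking $\varphi(t)=\lambda t$ shows that its Taylor series in $f',\dots,f^{(k)}$ contains only monomials of weight $m$, where $f^{(l)}$ has weight $l$.

\subsection{The algebraic Morse inequality}

Apart from the theorems of Bertini and B\'ezout and Riemann's extension theorem, our main tool is the following general criterion of Siu and Trapani.

\begin{theorem}[\cite{Siu93,Tra95}; see {\cite[Theorem 2.2.15]{Laz04}}]\label{morse}
Let $Z$ be an irreducible projective variety of dimension $N$, possibly singular. Let $F,G$ be nef line bundles on $Z$, and let $c>0$ be a rational number with
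$$
F^N>Nc\,F^{N-1}\cdot G.
$$
Then $F-cG$ is big. In particular $F^{b}\otimes G^{-a}$ has a nonzero section for some positive integers $a,b$ with $a/b=c$.
\end{theorem}

This is a dimension count. For very ample $F$ and $G$, the bundle $F^b$ has about $F^Nb^N/N!$ sections, and vanishing on a member of $|G|$ imposes at most about $(F^{N-1}\cdot G)\,b^{N-1}/(N-1)!$ conditions on them.

\section{Proof of Theorem \ref{main}}

We shall write down the equations of the unparametrized $n$-jets of $X$, count their solutions, and turn the section given by Theorem \ref{morse} into a jet differential.

Let $X\subset\mathbb P^{n+1}$ be smooth of degree $d\ge2$. Fix a hyperplane $H_\infty$ transverse to $X$ and affine coordinates $x=(x_0,\dots,x_n)$ on its complement $\mathbb C^{n+1}$. Let $P(x)$ be the equation of $X$, and put $N=n^2$.

\subsection{The variety of osculating curves}

For $y=(y_{ij})_{1\le i,j\le n}\in\mathbb C^N$, consider the curve in $\mathbb C^{n+1}$ given by
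$$
\gamma_y(t)=\Bigl(t,\ \sum_{j=1}^ny_{1j}t^j,\ \dots,\ \sum_{j=1}^ny_{nj}t^j\Bigr)=v_1t+\dots+v_nt^n.
$$
Thus $v_1=(1,y_{11},\dots,y_{n1})$, and $v_j=(0,y_{1j},\dots,y_{nj})$ for $j\ge2$. Let $P_j(x,y)$ be the coefficient of $t^j$ in $P(x+\gamma_y(t))$. By Taylor's formula, $P_0=P$ and
\begin{equation}\label{taylor}
P_j=dP_x(v_j)+R_j(x,v_1,\dots,v_{j-1}),\qquad 1\le j\le n,
\end{equation}
where $R_1=0$, and $R_j$ has degree at most $d-2$ in $x$ and at most $j$ in $y$. Set
$$
Z^\circ=\{P_0=\dots=P_n=0\}\subset\mathbb C^{n+1}\times\mathbb C^N.
$$

\begin{lemma}\label{smooth}
The scheme $Z^\circ$ is smooth and irreducible of dimension $N$.
\end{lemma}

\begin{proof}
At a point of $Z^\circ$ we have $dP_x\ne0$ and $dP_x(v_1)=0$. Hence $x$ lies in one of the open sets
$$
U_i=\{x\in\mathbb C^{n+1}\mid P=0,\ \partial P/\partial x_i\ne0\}\subset X,\qquad 1\le i\le n.
$$
Over $U_i$, formula (\ref{taylor}) lets us solve $P_1=\dots=P_n=0$ successively for $y_{i1},\dots,y_{in}$, so this part of $Z^\circ$ is isomorphic to $U_i\times\mathbb C^{N-n}$. Since $X$ is irreducible and is not a hyperplane, some $U_i$ is nonempty, and any two nonempty ones meet. The lemma follows.
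\end{proof}

\subsection{Two B\'ezout numbers}

Let $Z$ be the closure of $Z^\circ$ in $\mathbb P^{n+1}\times\mathbb P^N$. Denote by $h$ and $u$ the pullbacks of the hyperplane classes of the first and of the second factor. Both are nef.

\begin{proposition}\label{bezout}
On $Z$ we have
$$
u^N=d(d-1)^n,\qquad u^{N-1}\cdot h\le\frac{n(n+1)}2\,d(d-1)^{n-1}.
$$
\end{proposition}

\begin{proof}
Take a general point $y$ and a general line $L$ in $\mathbb P^N$, and a general hyperplane $H\subset\mathbb P^{n+1}$. Since $\dim(Z\setminus Z^\circ)<N$, Bertini's theorem and Lemma \ref{smooth} show that $\mathbb P^{n+1}\times\{y\}$ and $H\times L$ meet $Z$ only in $Z^\circ$, and transversally. So $u^N$ and $u^{N-1}\cdot h$ count the solutions of $P_0=\dots=P_n=0$ in the affine parts of these two varieties, and all these solutions are simple.

For fixed $y$, homogenize the equations in $x$, in degrees $d,d-1,\dots,d-1$. The first formula is B\'ezout's theorem, once we know that no solution lies on $H_\infty$. Let $\Phi$ be the homogeneous part of degree $d$ of $P$. By (\ref{taylor}), a solution on $H_\infty$ is a point $[x]$ with
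$$
\Phi(x)=0,\qquad d\Phi_x(v_1)=\dots=d\Phi_x(v_n)=0.
$$
The first equation says that $[x]\in X\cap H_\infty$, and then $d\Phi_x\ne0$ by transversality. For each such $[x]$, the other equations define a subset of $\mathbb C^N$ which is empty if $d\Phi_x$ is a multiple of $dx_0$, and has codimension $n$ otherwise. As $\dim(X\cap H_\infty)=n-1$, a general $y$ lies in none of these subsets.

On $H\times L\simeq\mathbb P^n\times\mathbb P^1$, the equations homogenize to forms of bidegrees $(d,0),(d-1,1),\dots,(d-1,n)$. Simple common zeros survive a small perturbation of the forms, by the implicit function theorem. Their number is therefore at most the number of common zeros of general forms of these bidegrees, which is
\[
d\int_{\mathbb P^n\times\mathbb P^1}h\prod_{j=1}^n\bigl((d-1)h+ju\bigr)=d(d-1)^{n-1}(1+2+\dots+n).\qedhere
\]
\end{proof}

\begin{corollary}\label{function}
If $d\ge\delta_n$, there are positive integers $a,b$ with $a>(4n-2)b$, a nonzero regular function $g$ on $Z^\circ$ and a constant $C$ such that
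$$
|g(x,y)|\le C\,\frac{(1+|y|)^b}{(1+|x|)^a}\qquad\text{on }Z^\circ.
$$
\end{corollary}

\begin{proof}
By Proposition \ref{bezout}, the inequality $u^N>Nc\,u^{N-1}\cdot h$ holds whenever
\begin{equation}\label{degree}
d-1>c\,\frac{n^3(n+1)}2.
\end{equation}
For $d\ge\delta_n$ this is true for $c=4n-2$, hence for some rational $c>4n-2$. Theorem \ref{morse} then gives a nonzero section $s$ of $\mathcal O_Z(bu-ah)$ with $a/b=c$. Let $\sigma$ and $\tau$ be the homogeneous coordinates which vanish on the hyperplanes at infinity of the two factors, and put $g=s\,\sigma^a/\tau^b$. For the Fubini--Study metrics we have $\|\sigma\|=(1+|x|^2)^{-1/2}$ and $\|\tau\|=(1+|y|^2)^{-1/2}$, while $\|s\|$ is bounded because $Z$ is compact. This gives the estimate.
\end{proof}

\subsection{Construction of the jet differential}

For a germ $f$ in $X\setminus H_\infty$, write $f_i=x_i\circ f$. Let $\Omega\subset J_nX$ be the set of jets with $f(0)\notin H_\infty$ and $f_0'(0)\ne0$. It is the complement of a proper analytic subset of the connected manifold $J_nX$.

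If $f\in\Omega$, we can take $t=f_0-f_0(0)$ as a new parameter. The germ then reads $f(0)+\gamma_y(t)+O(t^{n+1})$ for a unique $y=y(f)$. This defines a holomorphic map
$$
\Psi\colon\Omega\to Z^\circ,\qquad\Psi(f)=(f(0),y(f)),
$$
which is invariant under reparametrization. It is also surjective. Indeed, if $(x,y)\in Z^\circ$, then $P$ belongs to a system of local coordinates of $\mathbb C^{n+1}$ at $x$. This coordinate is $O(t^{n+1})$ along $x+\gamma_y(t)$, and replacing it by $0$ gives a germ in $X$ with the same $n$-jet.

In what follows, $\ell$ denotes a local equation of $H_\infty$ near a given point of $X$ (a unit if the point is not on $H_\infty$), regarded also as a function on $J_nX$. The functions $\ell,\ell x_0,\dots,\ell x_n$ are holomorphic and have no common zero, so locally
\begin{equation}\label{ell}
(1+|x|)^{-1}=O(|\ell|).
\end{equation}

\begin{lemma}\label{poles}
Near any point of $J_nX$ we have, for $f\in\Omega$,
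$$
|f_0'|^{2n-1}\,(1+|y(f)|)=O\bigl(|\ell|^{-(4n-2)}\bigr).
$$
\end{lemma}

\begin{proof}
To differentiate with respect to $t$, one differentiates with respect to the old parameter and divides by $f_0'$. Hence $j!\,y_{ij}(f)=W_{ij}/(f_0')^{2j-1}$, where
$$
W_{i1}=f_i',\qquad W_{i,j+1}=f_0'\,W_{ij}'-(2j-1)f_0''\,W_{ij}.
$$
By induction, $W_{ij}$ has weight $2j-1$. So $(f_0')^{2n-1}$ and all the $(f_0')^{2n-1}y_{ij}(f)$ are polynomials of weight $2n-1$, with constant coefficients, in the derivatives of $f_0,\dots,f_n$ of orders $1$ to $n$. Since $x_i$ has at most a simple pole along $H_\infty$, the derivative $f_i^{(l)}$ has a pole of order at most $l+1\le2l$ along $\{\ell=0\}\subset J_nX$. A polynomial of weight $2n-1$ thus has a pole of order at most $4n-2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Take $a,b,g$ as in Corollary \ref{function}, put $m_0=(2n-1)b$, and define on $\Omega$
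$$
Q(f)=(f_0')^{m_0}\,g\bigl(f(0),y(f)\bigr).
$$
This function satisfies (\ref{inv}) with weight $m_0$ because $\Psi$ is invariant, and it is not identically zero because $\Psi$ is surjective. By Corollary \ref{function}, Lemma \ref{poles} and (\ref{ell}), near any point of $J_nX$ we have
\begin{equation}\label{order}
|Q(f)|\le C\,\frac{\bigl(|f_0'|^{2n-1}(1+|y(f)|)\bigr)^b}{(1+|f(0)|)^a}=O\bigl(|\ell|^{a-(4n-2)b}\bigr).
\end{equation}
The last exponent is at least $1$. By Riemann's extension theorem, $Q$ extends to a holomorphic function on $J_nX$ which is locally divisible by $\ell$, and (\ref{inv}) persists by continuity. Thus $Q$ is a nonzero section of $E_{n,m_0}T^*_X\otimes\mathcal O_X(-1)$.

It remains to reach every large weight. Write $m=qm_0+r$ with $0\le r<m_0$. As $f_0'$ is invariant of weight $1$ with at most a double pole along $H_\infty$, the product $Q^q(f_0')^r$ is a nonzero section of $E_{n,m}T^*_X\otimes\mathcal O_X(2r-q)$. For all large $m$, the line bundle $\mathcal O_X(q-2r)\otimes A^{-1}$ has a nonzero section. Multiplying by it, we get a nonzero section of $E_{n,m}T^*_X\otimes A^{-1}$. Finally, $E_{n,m}T^*_X\subset E_{k,m}T^*_X$ for all $k\ge n$.
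\end{proof}

\begin{remark}
With jets of order $k$, the variety $Z$ would have dimension $n+k(n-1)$ and the second factor would be $\mathbb P^{kn}$. The top power of $u$ can then be nonzero only if $k\ge n$, which explains the order in Theorem \ref{main}. For $n=1$, the second projection is the Gauss map of a plane curve to the line at infinity, $u-2h$ has degree $d(d-3)=\deg K_X$, and $\delta_1=4$ is optimal.
\end{remark}

\begin{remark}
Applications often require a vanishing order proportional to the weight. Let $\theta>0$ be rational and take $c=(2n-1)(2+\theta)$ in (\ref{degree}). The exponent in (\ref{order}) becomes $\theta m_0$. Hence $E_{n,m_0}T^*_X\otimes\mathcal O_X(-\theta m_0)$ has a nonzero section for some $m_0>0$ as soon as $d-1>(1+\theta/2)\,n^3(n+1)(2n-1)$.
\end{remark}

\section{The logarithmic case: proof of Theorem \ref{log}}

\subsection{Logarithmic jet differentials}

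Let $D\subset\mathbb P^n$ be a smooth divisor, and write $\mathcal E=E_{k,m}T^*_{\mathbb P^n}\langle D\rangle$ for the vector bundle of Dethloff and Lu \cite{DL01}. Away from $D$ it is $E_{k,m}T^*_{\mathbb P^n}$. In local coordinates $w_1,\dots,w_n$ with $D=\{w_1=0\}$, its sections are the polynomials satisfying (\ref{inv}), with holomorphic coefficients, in the derivatives of orders $1$ to $k$ of $\log w_1,w_2,\dots,w_n$.

\subsection{Descent from the cyclic cover}

In \cite{Div09} the cyclic cover branched along $D$ serves to transfer a vanishing theorem. We use it to transfer existence. If $D=\{S(z_0,\dots,z_n)=0\}$ has degree $d\ge\delta_n$, then
$$
X=\{z_{n+1}^d=S(z_0,\dots,z_n)\}\subset\mathbb P^{n+1}
$$
is a smooth hypersurface of degree $d$. The projection $\pi\colon X\to\mathbb P^n$ is finite, and the powers of $z_{n+1}$ give $\pi_*\mathcal O_X=\bigoplus_{i=0}^{d-1}\mathcal O_{\mathbb P^n}(-i)$.

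Over $\mathbb P^n\setminus D$ the map $\pi$ is \'etale and identifies $E_{k,m}T^*_X$ with $\pi^*\mathcal E$. Near a point over $D$, it has the form $(\zeta,w_2,\dots,w_n)\mapsto(\zeta^d,w_2,\dots,w_n)$. Each derivative $\zeta^{(l)}$ is $\zeta$ times a polynomial in the derivatives of $\log\zeta=\frac1d\log w_1$. A local section of $E_{k,m}T^*_X$ is therefore a polynomial in the derivatives of $\log w_1,w_2,\dots,w_n$, with coefficients holomorphic on $X$. It satisfies (\ref{inv}) for $\zeta\ne0$, hence everywhere by continuity. So the identification extends to an injection of sheaves $E_{k,m}T^*_X\hookrightarrow\pi^*\mathcal E$, and the projection formula gives
$$
H^0(X,E_{k,m}T^*_X\otimes\pi^*A^{-1})\hookrightarrow\bigoplus_{i=0}^{d-1}H^0\bigl(\mathbb P^n,\mathcal E\otimes A^{-1}\otimes\mathcal O_{\mathbb P^n}(-i)\bigr).
$$
Since $\pi^*A$ is ample, the left-hand side is nonzero for $k\ge n$ and all large $m$, by Theorem \ref{main}. Each summand on the right embeds in $H^0(\mathbb P^n,\mathcal E\otimes A^{-1})$, and Theorem \ref{log} follows.\qed

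\end{document}
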